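\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bounded Hua-Harmonic Functions on\\ Homogeneous Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bounded solutions of the Hua system on every bounded homogeneous domain.
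Each is a finite sum of functions on product quotients of the domain which are holomorphic in one factor,
antiholomorphic in a second, and Poisson--Szeg\H{o} integrals in a third factor, which is symmetric of tube type.
The quotients that occur are read off from the root multiplicities.
We deduce the exact class of domains on which all bounded solutions are pluriharmonic and,
for the tube over an arbitrary homogeneous cone, the space of boundary values.
\end{abstract}

\section{Introduction}

Johnson and Kor\'anyi \cite{JK} proved that on a bounded symmetric domain of tube type the Poisson--Szeg\H{o}
integrals of hyperfunctions on the Shilov boundary are the solutions of an invariant second order system, the Hua system.
Their theorem is the counterpart, for the Shilov boundary, of Helgason's conjecture \cite{K+}.
Berline and Vergne \cite{BV} asked for the solutions on an irreducible symmetric domain which is not of tube type.
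These turned out to be the pluriharmonic functions. This was shown in \cite{B+} under an $H^2$ condition,
and in general by Buraczewski \cite{Bu}.

Damek, Hulanicki and Penney \cite{DHP} observed that the system makes sense on any K\"ahler manifold:
a function $F$ is \emph{Hua-harmonic} if the contraction of $\partial\bar\partial F$ with the curvature tensor vanishes.
For the Bergman metric of a bounded homogeneous domain they proved that every bounded Hua-harmonic function is a
Poisson integral of its values on the Shilov boundary. This left the problem of saying which functions occur.
For tube domains Penney \cite{P1} proved a Paley--Wiener theorem, according to which the boundary values of class $H^2$
are the $L^2$ functions with spectrum in a certain union of open orbits.
In \cite{P2} he attached boundary distributions to all solutions of moderate growth.
Trojan \cite{T} used asymptotic expansions to obtain a pluriharmonicity theorem for bounded solutions on
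homogeneous Siegel domains of type~II.
To our knowledge, the bounded solutions on a general homogeneous domain have not been determined.

In this paper we determine them, with no assumption on the domain.
The result also covers the Hardy classes $H^p$, $1\le p<\infty$.
It does not extend to solutions of moderate growth, and we do not classify those; see Remark~\ref{rem-growth}.

Let us describe the answer and its proof.
A homogeneous domain $D$ is a tower of fibrations by balls, indexed by a finite partially ordered set $\Theta$.
Every lower subset $M\subseteq\Theta$ defines a quotient domain $D_M$.
A numerical condition on the root multiplicities singles out a lower set $R$ for which $D_R$ is symmetric of tube type.
If $I$, $J$, $C$ are disjoint lower sets and $C\subseteq R$, then $D_I\times D_J\times D_C$ is a quotient of $D$.
A function on this product which is holomorphic on $D_I$, antiholomorphic on $D_J$ and Hua-harmonic on $D_C$
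lifts to a Hua-harmonic function on $D$.
Our main result, Theorem~\ref{thm-main}, says that every bounded solution is a finite sum of such lifts.
Corollary~\ref{cor-pluri} lists the domains on which all bounded solutions are pluriharmonic.
Corollary~\ref{cor-tube} gives the boundary values on tube domains, and with them the orbits in Penney's theorem.

The main step is to show that a bounded solution is pluriharmonic along a top fibre whose index is not in $R$.
On such a fibre one of the Hua equations is of Fuchsian type.
If the quotient generated by the fibre is not a tube, we take boundary values in one fibre after another.
A sign argument on the resulting characteristic exponents shows that the singular term of the first expansion vanishes.
As in Graham's theorem on the ball \cite{Gr}, this forces pluriharmonicity.
If the quotient is a tube, a double commutator produces tangential equations which confine the spectrum of the solution.
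Induction over the fibration and the use of the fibre equation go back to \cite{DHP,B+}.
The successive passage to boundary faces by Fuchsian type equations is the method of \cite{O,HHP}.
We use it in the form given by asymptotic expansions \cite{W,BS,P2,T}.

\section{Preliminaries}

We recall the structure theory from \cite[Ch.~2]{PS} and \cite{GPV}.
Let $D$ be a bounded homogeneous domain. A split solvable group $S$ acts simply transitively on $D$,
and its Lie algebra is a normal $j$-algebra.
There is a basis $(\alpha_k)_{k\in\Theta}$ of roots such that all other roots have the form $\alpha_k/2$ or $(\alpha_k\pm\alpha_l)/2$.
For $k\ne l$ let $n_{kl}\ge0$ be the multiplicity of $(\alpha_k-\alpha_l)/2$, and let $2q_k$ be that of $\alpha_k/2$.
Write $l\prec k$ if $n_{kl}>0$. This is a partial order, and
\begin{equation}\label{eq-monotone}
n_{kj}\ge n_{kl}\quad\text{if } j\prec l\prec k,\qquad q_k\ge q_l\quad\text{if } l\prec k.
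\end{equation}
Put $\dn k=\{l: l\preceq k\}$. A set $M\subseteq\Theta$ is a \emph{lower set} if $\dn k\subseteq M$ for all $k\in M$. Set
\[
W_{kl}=\C^{n_{kl}},\quad W_{k0}=\C^{q_k},\quad W_k=W_{k0}\oplus\bigoplus\nolimits_{l\prec k}W_{kl},\quad m_k=\dim W_k .
\]

A normal $j$-algebra is an iterated semidirect product of Iwasawa algebras of balls, formed by means of symplectic representations.
Accordingly, $D$ is the set of points $\zeta=(\zeta_k)_{k\in\Theta}$, with \emph{blocks} $\zeta_k=(t_k,w_k)\in\C\times W_k$, such that
\[
\vr_k:=\IM t_k-\tfrac12(\IM w_k)^T(\IM Z_k)^{-1}\IM w_k>0\quad\text{for all }k.
\]
Here $Z_k$ is an equivariant holomorphic map to the Siegel upper half-space of degree $m_k$ which depends only on the blocks $l\prec k$.
At the base point $o$ we have $\zeta_k=(i,0)$ and $Z_k=i\one$.
For $s\in S$, the block $k$ of $s\cdot\zeta$ depends only on the blocks $l\preceq k$ of $\zeta$.
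So, for a lower set $M$, forgetting the other blocks maps $D$ and $S$ onto a homogeneous domain $D_M$ and its group $S_M$.
We also embed $D_M$ in $D$ by setting the other blocks equal to $(i,0)$.
Disjoint unions of lower sets correspond to products of domains.

The functions $s\mapsto\vr_k(s\cdot o)$ are characters of $S$. With $K$ the Bergman kernel,
\begin{equation}\label{eq-det}
\det\IM Z_k=\prod_{l\prec k}\vr_l^{n_{kl}},\qquad
K(\zeta,\zeta)=\mathrm{const}\prod_k\vr_k^{-2c_k},\qquad 2c_k=2+m_k+\sum_{i\succ k}n_{ik}.
\end{equation}
Greek indices $\mu,\nu$ denote single coordinates, and $c_\mu=c_k$ if $\mu$ belongs to the block $k$.
Let $z\mapsto B^k_z=\sum_\mu z_\mu B^k_\mu$ be the differential of $Z_k$ at $o$.
The matrices $B^k_\mu$ are symmetric. The root decomposition gives them the following shape for $l\prec k$:
\begin{itemize}
\item[(B1)] $B^k_{t_l}$ is the orthogonal projection $\Pi_l$ of $W_k$ onto $W_{kl}$.
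\item[(B2)] If $z\in W_{lj}$, where $j\prec l$ or $j=0$, then $B^k_z$ maps $W_{kl}$ to $W_{kj}$, maps $W_{kj}$ to $W_{kl}$,
and is zero on the other summands.
\end{itemize}
Applying $\partial\bar\partial\log$ to the first formula in \eqref{eq-det} gives
\begin{equation}\label{eq-trace}
\tr(B^k_z\bar B^k_z)=\sum\nolimits_{l\prec k}n_{kl}|z_l|^2 ,
\end{equation}
where $z_l$ is the block $l$ of $z$.

The following notation is in force whenever $k$ is a maximal element of a lower set $M$.
We drop the index $k$, put $M'=M\setminus\{k\}$ and $S'=S_{M'}$, and write points of $D_M$ as $(t,w,z)$ with $z\in D_{M'}$.
The \emph{fibres} are the sets $z=\mathrm{const}$. They are convex and contain $(i,0)$.
We have $S_M=(N\rtimes\R_+)\rtimes S'$. The Heisenberg group $N=\R\times\R^m\times\R^m$ and the dilations act by
\begin{align*}
(x,a,b)\cdot(t,w,z)&=\big(t+x+b^Tw+\tfrac12b^TZb,\;w+a+Zb,\;z\big),\\
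d_\vr\cdot(t,w,z)&=(\vr t,\vr^{1/2}w,z).
\end{align*}
The decomposition $s=n\,d_\vr\,s'$, $n=(x,a,b)$, gives coordinates $(x,a,b,\vr,z)$ on $D_M$, with $z=s'\cdot o$.
The group $S'$ preserves $\vr$ and acts linearly on $(a,b)$.
In particular, the dilation by $r^2$ of a block $l\prec k$ multiplies the $W_{kl}$-components of $a$ and $b$ by $r$ and $1/r$,
and fixes the other components.

If $q_l=0$ for all $l\in M$, then $D_M=V_M+i\Omega_M$ is a tube. Here $V_M$ is the real coordinate space,
and $o=ie$ with $e=\sum_l e_l$, $e_l$ being the unit vector of the coordinate $t_l$.
The group $S_M$ consists of the translations by $V_M$ and a linear group which is simply transitive on $\Omega_M$.
For every $k\in\Theta$ the restriction of $Z_k$ to $D_M$ is affine, and $B^k$ is real on $V_M$.
We denote the closed dual cone by $\Omega_M^*$.

Call $k$ \emph{regular} if the following hold:
\begin{itemize}
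\item $q_k=0$, the set $\dn k$ is totally ordered, and the numbers $n_{ij}$ with $j\prec i\preceq k$ are all equal;
\item for every $i\notin\dn k$, the number $n_{il}$ does not depend on $l\in\dn k$.
\end{itemize}
The regular elements form a lower set $R$. The second condition gives
\begin{equation}\label{eq-R}
l\in R,\quad k\notin\dn l,\quad \dn k\cap\dn l\ne\emptyset\quad\Longrightarrow\quad l\prec k .
\end{equation}
Hence $R$ is a disjoint union of totally ordered lower sets, which we call its \emph{chains}.
For $k\in R$ the domain $D_{\dn k}$ is irreducible and symmetric of tube type, by Vinberg's criterion for self-duality \cite{V},
and $c_l$ is constant on $\dn k$.

We shall need the representation theorem of \cite{DHP}. It states that there is a probability density $P$
on the Shilov boundary of the Siegel realization of $D$ such that every bounded Hua-harmonic function has the form
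$F(s\cdot o)=\int f(s\cdot u)P(u)\,du$, with a unique $f\in L^\infty$.
If $F$ factors through a tube $D_M$, then by uniqueness $f$ factors through $V_M$. Pushing $P$ forward, we obtain
\begin{equation}\label{eq-Poisson}
F(s\cdot o)=\int_{V_M}f(s\cdot v)P_M(v)\,dv,\qquad s\in S_M .
\end{equation}
The function $f$ is the weak$^*$ limit of $F(\cdot+i\eps e)$ as $\eps\to0$.
By the \emph{spectrum} of a bounded function we mean the support of its Fourier transform.

\section{The Hua system}

Give $D_M$ the invariant K\"ahler metric with potential $-\sum_{k\in M}c_k\log\vr_k$.
For $M=\Theta$ this is a multiple of the Bergman metric.
In this section and the next two, the $c_k$ may be arbitrary positive numbers.
The results of these sections therefore apply to each $D_M$ in place of $D$.

Let $\Phi_M$ be the term of bidegree $(2,2)$ of the potential, in K\"ahler normal coordinates with linear part $(\zeta-o)/2i$.
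Up to sign, its fourth derivatives are the components of the curvature tensor at $o$.
For a function $F$ and $s\in S$ put
\[
H_{\mu\nu}(s)=4\,\partial_\mu\bar\partial_\nu(F\circ s)(o),\qquad
A_{\mu\nu}=\frac{H_{\nu\mu}}{c_\mu c_\nu},\qquad
Q_M(A)=\sum_{\mu,\nu}A_{\mu\nu}\,\partial_\mu\bar\partial_\nu\Phi_M .
\]
Then $F$ is Hua-harmonic if and only if $Q_\Theta(A(s))=0$ for all $s$.
The solutions are stable under $S$ and under complex conjugation.
The Ricci form is negative definite, so the trace of the system is an invariant elliptic equation.
Hence solutions are real analytic, and all left invariant derivatives of a bounded solution are bounded on $S$.
The same holds with boundedness replaced by \emph{moderate growth}, that is, by a bound exponential in the distance from $o$.

\begin{proposition}\label{prop-Q}
Let $k$ be maximal in $M$. Given a matrix $A$, put $\alpha=A_{tt}$ and $X=(A_{w_iw_j})$,
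and let $\mu,\nu$ run over the coordinates of $D_{M'}$. Then
\[
Q_M(A)=Q_{M'}(A)+c\Big((2\alpha+\tr X)|t|^2+\bar w^TEw+\tr(B_z\bar B_zX)\Big)+Q^{\mathrm{mix}},
\]
where
\begin{equation}\label{eq-E}
E=X+(\alpha+\tr X)\one+\sum_{\mu,\nu}A_{\mu\nu}B_\mu\bar B_\nu-\sum_\mu\frac{c}{c_\mu}B_\mu X^T\bar B_\mu .
\end{equation}
The part $Q^{\mathrm{mix}}$ is a combination of monomials $t\bar w_i$, $z_\mu\bar w_i$ and their conjugates.
Its coefficients are linear in those entries of $A$ which have exactly one index among the $w_j$.
The coefficient of $t\bar w_i$ is
\begin{equation}\label{eq-mixed}
c\Big(A_{w_it}+\sum\nolimits_{\mu,j}(B_\mu)_{ij}A_{\mu w_j}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Differentiate formula \eqref{eq-Phi} of Appendix~\ref{app}.
\end{proof}

We shall consider Hua-harmonic functions of the form
\begin{equation}\label{eq-twisted}
F=\chi\,G,\qquad \chi=\prod\nolimits_{i\notin M}\vr_i^{\lambda_i},\qquad G\text{ a function on }D_M,\quad\lambda_i\in\C .
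\end{equation}
For $i\notin M$ the matrix $X$ of the block $i$ is $-\lambda_ic_i^{-2}F\one$.
Restrict the equation $Q_\Theta(A)=0$ to the blocks in $M$. Proposition~\ref{prop-Q} and \eqref{eq-trace} give
\begin{equation}\label{eq-QM}
Q_M(A)=F\sum_{l\in M}\beta_l\big(|t_l|^2+|w_l|^2\big),\qquad\beta_l=\sum_{i\notin M}n_{il}\lambda_i/c_i .
\end{equation}
In particular, a Hua-harmonic function which factors through $D_M$ is Hua-harmonic on $D_M$.

Let $k$ be maximal in $M$. We express $H$ in the coordinates $(n,\vr,s')$.
The fields $P_j=\partial_{a_j}+b_j\partial_x-i\partial_{b_j}$ are left invariant on $N$,
they are of type $(1,0)$ on the fibre through $o$, and $[P_i,\bar P_j]=-2i\delta_{ij}\partial_x$.
For general $s'$ we replace them by their images under $s'$, keeping the notation.
The chain rule at $o$ and left invariance give
\begin{equation}\label{eq-H}
H_{tt}=\vr^2(\partial_\vr^2+\partial_x^2)F,\qquad
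H_{w_iw_j}=\vr\big(P_i\bar P_j-\delta_{ij}(\partial_\vr-i\partial_x)\big)F .
\end{equation}
The sets on which $(n,\vr)$ is constant are holomorphic sections of $D_M\to D_{M'}$.
Therefore the part $H'$ of $H$ with both indices in $M'$ is computed on $S'$, with $(n,\vr)$ held fixed.
Define
\[
\Delta=\tfrac12\sum\nolimits_j(P_j\bar P_j+\bar P_jP_j),\qquad
\Lop_r=2\vr(\partial_\vr^2+\partial_x^2)-r\partial_\vr+\Delta,\qquad
\theta=\vr\partial_\vr,\qquad\kappa=1+\tfrac m2 .
\]
The sub-Laplacian $\Delta$ depends on $z$.
By \eqref{eq-H}, the coefficient of $|t|^2$ in \eqref{eq-QM} is the equation $\vr\Lop_mG=c\beta_kG$, that is
\begin{equation}\label{eq-Fuchs}
\big(2\theta(\theta-\kappa)-c\beta_k+\vr\Delta+2\vr^2\partial_x^2\big)G=0 .
\end{equation}
This equation is of Fuchsian type along $\vr=0$.

\section{Boundary values}

Let $F=\chi G$ as in \eqref{eq-twisted} be Hua-harmonic and of moderate growth, and let $k$ be maximal in $M$.
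For $\varphi\in C_c^\infty(N)$ put $G_\varphi(\vr,s')=\int_NG(nd_\vr s'\cdot o)\varphi(n)\,dn$. By \eqref{eq-Fuchs},
\[
\big(2\theta(\theta-\kappa)-c\beta_k\big)G_\varphi=-\vr\,G_{\Delta\varphi}-2\vr^2G_{\partial_x^2\varphi}.
\]
The function $G_\varphi$ and its invariant derivatives are bounded by a power of $\vr$ times a function of moderate growth in $s'$.
The left side has constant coefficients in $\log\vr$, and the right side gains a factor $\vr$.
Integrating this ordinary differential equation repeatedly, we obtain an asymptotic expansion
\begin{equation}\label{eq-expansion}
G_\varphi\sim\sum\nolimits_{\sigma,j}\vr^\sigma(\log\vr)^j\,G_{\sigma,j}(\varphi,s'),\qquad\vr\to0 .
\end{equation}
Each $\sigma$ is a root of $2\sigma(\sigma-\kappa)=c\beta_k$ plus a non-negative integer, and finitely many $j$ occur for each $\sigma$.
The expansion may be differentiated termwise.
Its coefficients are distributions in $\varphi$, and they are smooth and of moderate growth in $s'$.

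\begin{proposition}\label{prop-bv}
\begin{itemize}
\item[(a)] If $G\ne0$, then the expansion is not zero.
Let $\sigma$ have least real part among the exponents which occur, and let $j$ be the largest power of the logarithm which occurs with $\sigma$.
Then $\chi\,\vr^\sigma G_{\sigma,j}(\varphi,\cdot)$ is Hua-harmonic on $D$ for every $\varphi$.
\item[(b)] Let $M=\Theta$. Denote by $G^\sharp$ the coefficient of $\vr^\kappa$ if $m$ is odd, and that of $\vr^\kappa\log\vr$ if $m$ is even.
Then $\vr^\kappa G^\sharp(\varphi,\cdot)$ is Hua-harmonic. If $G^\sharp=0$, then \eqref{eq-expansion} is a power series in $\vr$.
\end{itemize}
\end{proposition}
\begin{proof}
We use the uniqueness theorem of Baouendi and Goulaouic \cite[Theorem 4]{BG}.
It says that a solution of a Fuchsian type equation with analytic coefficients vanishes near $\vr=0$
if it is smooth in $\vr$, with values in distributions, and flat at $\vr=0$.
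If the expansion is zero, this applies for each $z$ to $G$, extended by zero to $\vr\le0$. Then $G=0$ by analyticity.

The Hua equations for $\chi G$ are left invariant equations for $G$ on $S_M$.
A left invariant operator is a sum of terms $\vr^{p/2}g(s')\,U\,\theta^rU'$,
where $U$ is left invariant on $N$ and homogeneous of degree $p$, and $U'$ is left invariant on $S'$.
The terms with $p=0$ give its action on $N$-invariant functions.
Insert \eqref{eq-expansion} and take the coefficient of $\vr^\sigma(\log\vr)^j$. This proves (a).

In (b) the roots are $0$ and $\kappa$. By the recursion coming from \eqref{eq-Fuchs}, the expansion is a power series
plus $\vr^\kappa$, respectively $\vr^\kappa\log\vr$, times a second power series. The latter is determined by its constant term $G^\sharp$.
For an $N$-invariant function $Q^{\mathrm{mix}}=0$, so only the equations in $H_{tt}$, $H_{w_iw_j}$ and $H'$ have to be checked.
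By \eqref{eq-H} these contain only terms with even $p$.
Hence the coefficient of $\vr^\kappa$, respectively $\vr^\kappa\log\vr$, in these equations is the required equation for $G^\sharp$.
\end{proof}

Suppose that $F$ is bounded and factors through $D_M$. Then $\Lop_mF=0$, and the \emph{boundary value}
$F_0(\varphi,\cdot)=\lim_{\vr\to0}F_\varphi$ exists.
By (a) it is a bounded Hua-harmonic function on $D$ which factors through $D_{M'}$.

The remaining lemmas of this section concern functions on a single fibre $N\times\R_+$.
Using $S'$, we may take it to be the fibre through $o$.

\begin{lemma}\label{lem-max}
Let $r>-2$. Suppose that $\Lop_ru=0$, that $|u|\le C(1+\vr^{-C})$, and that $u(\cdot,\vr)\to0$ in $\mathcal D'(N)$ as $\vr\to0$. Then $u=0$.
\end{lemma}
\begin{proof}
We may assume that $u$ is real. Let $v$ be the right convolution of $u$ with a real $U(m)$-invariant test function on $N$.
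Such convolutions commute with $\Delta$ and $\partial_x$, so $\Lop_rv=0$.
The derivation of \eqref{eq-expansion} applies to $u$, with roots $0$ and $1+r/2$,
and with bounds which are uniform over the left translates of a test function.
Hence $v$ is bounded and tends to zero uniformly as $\vr\to0$.

Suppose that $v-\eps\vr^{1+r/2}$ has a positive supremum for some $\eps>0$.
The supremum is approached with $\vr$ in a compact interval.
A limit of left translates of $v$ is then a bounded solution $v_\infty$ for which the solution $v_\infty-\eps\vr^{1+r/2}$ attains its maximum.
This contradicts the strong maximum principle. So $v\le0$, and likewise $v\ge0$. An approximate identity gives $u=0$.
\end{proof}

\begin{lemma}\label{lem-gap}
Let $u$ be harmonic in $(x,\vr)$, with $|u|\le C\vr^{-\delta}$ for some $\delta>0$.
If $\Delta u=r\,\partial_\vr u$ with $r<m$, then $u=0$.
\end{lemma}
\begin{proof}
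Take the Fourier transform in $(x,a)$, with dual variables $(\tau,\xi)$. On $\tau\ne0$ we have $\partial_\vr\hat u=-|\tau|\hat u$, so
\[
\Big(\sum\nolimits_j\big(-\partial_{b_j}^2+(\xi_j+\tau b_j)^2\big)-r|\tau|\Big)\hat u=0 .
\]
The oscillator has least eigenvalue $m|\tau|$. The operator is therefore invertible on Schwartz functions of $(\xi,b)$,
with inverse smooth in $\tau\ne0$. Hence $\hat u$ is supported in $\tau=0$.
Being bounded in $x$, the function $u$ is independent of $x$. It is then affine in $\vr$, and it tends to zero as $\vr\to\infty$.
\end{proof}

\begin{lemma}\label{lem-pluri}
Let $F$ be bounded and Hua-harmonic on $D_M$, and let $k$ be maximal in $M$.
If $H_{tt}=0$, then $F$ is pluriharmonic on the fibres.
\end{lemma}
\begin{proof}
The function $U=2\partial_tF=(\partial_x-i\partial_\vr)F$ satisfies $\partial_\vr U=i\partial_xU$ and $\Delta U=m\partial_\vr U$.
From $[\Delta,\bar P_j]=-2i\partial_x\bar P_j$ we get $\Delta\bar P_jU=(m-2)\partial_\vr\bar P_jU$.
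Since $\bar P_jU=O(\vr^{-3/2})$, Lemma~\ref{lem-gap} shows that $\bar P_jU=0$.
So $\partial_tF$ is holomorphic on the fibres. Likewise $\bar\partial_tF$ is antiholomorphic.
Thus $\partial_{w_i}\bar\partial_{w_j}F$ does not depend on $t$. It is $O(1/\vr)$ as $t\to i\infty$, so it vanishes.
\end{proof}

\section{Characteristic exponents}

Applying Proposition~\ref{prop-bv}(a) to one block after another, we end with a Hua-harmonic character $\prod_k\vr_k^{\lambda_k}$.
We call $\lambda\in\C^\Theta$ a \emph{characteristic exponent} if this product is Hua-harmonic.

\begin{lemma}\label{lem-exponents}
If $\lambda$ is a characteristic exponent and $q_k>0$, then $\lambda_k=0$.
\end{lemma}
\begin{proof}
Put $\gamma_k=\lambda_k/c_k$. At $o$, the matrix $A$ is the sum of the matrix with entries $A_{t_kt_l}=\gamma_k\gamma_l$
and the diagonal matrix which equals $-\gamma_k/c_k$ on the block $k$.
For an arbitrary $k$, use \eqref{eq-QM} with $M=\dn k$.
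It gives $c_k(2\alpha+\tr X)=\beta_k$ and $E=(2\alpha+\tr X)\one$. By \eqref{eq-E} these equations read
\begin{gather}
\gamma_k(2c_k\gamma_k-2-m_k)=\sum\nolimits_{i\succ k}n_{ik}\gamma_i,\label{eq-ind1}\\
\gamma_k^2\,\one=\sum\nolimits_{l\prec k}\big(\gamma_l^2\,\Pi_l+(\gamma_k-\gamma_l)T_l\big).\label{eq-ind2}
\end{gather}
Here $T_l=c_l^{-1}\sum B_\mu\bar B_\mu$, summed over the block $l$, is a positive semidefinite Hermitian matrix.

We first show that all $\gamma_l$ are real. For maximal $l$ this follows from \eqref{eq-ind1}.
Otherwise choose $k\succ l$ with no element in between, and take the trace of \eqref{eq-ind2} over $W_{kl}$.
By (B1) and (B2) only the term with index $l$ contributes.
So $\gamma_l=\gamma_k$, or $\gamma_k+\gamma_l$ is real. Descending induction proves the claim.

Now let $q_k>0$. The trace of \eqref{eq-ind2} over $W_{k0}$ is
\[
q_k\gamma_k^2=\sum\nolimits_{l\prec k}p_l(\gamma_k-\gamma_l),
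\]
where $p_l\ge0$, and $p_l=0$ unless $q_l>0$. Ascending induction shows that $\gamma_k\ge0$ whenever $q_k>0$.
Choose $l\preceq k$ minimal with $q_l>0$. The same equation, for $l$, gives $\gamma_l=0$.
By \eqref{eq-ind1} we get $\sum_{i\succ l}n_{il}\gamma_i=0$. All terms are non-negative by \eqref{eq-monotone}. Hence $\gamma_k=0$.
\end{proof}

\begin{proposition}\label{prop-II}
Let $k$ be maximal in $\Theta$, with $q_k>0$. Then $H_{tt}=0$ for every bounded Hua-harmonic function $F$.
\end{proposition}
\begin{proof}
Suppose that $G^\sharp(\varphi,\cdot)\ne0$ in Proposition~\ref{prop-bv}(b).
Repeated application of Proposition~\ref{prop-bv}(a) to $\vr^\kappa G^\sharp(\varphi,\cdot)$ gives a characteristic exponent with $\lambda_k=\kappa$.
This contradicts Lemma~\ref{lem-exponents}. So the expansion of $F$ is a power series.

Put $K_p=(\partial_\vr^2+\partial_x^2)^pF$. Then $K_p=O(\vr^{-2p})$. We have
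\[
(\partial_\vr^2+\partial_x^2)\Lop_r=\Lop_{r-4}(\partial_\vr^2+\partial_x^2),\qquad
\vr^{-1-r/2}\Lop_r=\Lop_{-r-4}\,\vr^{-1-r/2}.
\]
The first identity gives $\Lop_{m-4p}K_p=0$.
If $2p>\kappa$, then by the second identity $u=\vr^{2p-\kappa}K_p$ satisfies the assumptions of Lemma~\ref{lem-max} with $r=4p-m-4$.
Hence $K_p=0$ for large $p$.
If $K_p=0$ and $p\ge2$, then Lemma~\ref{lem-gap} applies to $K_{p-1}$ with $r=m-4(p-1)$. So $K_1=0$.
\end{proof}

\section{Tube domains}

From now on the $c_k$ are given by \eqref{eq-det}.
In this section we fix $k\notin R$ with $q_k=0$, and we put $M=\dn k$. By \eqref{eq-monotone}, $D_M$ is a tube.
We consider bounded Hua-harmonic functions $F$ on $D$ which factor through $D_M$.

\begin{lemma}\label{lem-eikonal}
If $F$ is independent of $x$, then it is independent of $a$.
\end{lemma}
\begin{proof}
On functions independent of $x$, the operators $P_j$, $\bar P_j$ and $\Delta$ have constant coefficients in $(a,b)$, depending on $s'$.
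Write $\Lop_m=\mathcal B+\Delta$ with $\mathcal B=2\vr\partial_\vr^2-m\partial_\vr$.
Then $[\mathcal B,\vr]=4\theta-m$ and $[\mathcal B,\theta]=\mathcal B$.
By Proposition~\ref{prop-Q}, $F$ satisfies
\begin{equation}\label{eq-two}
E=0\quad\text{with }\alpha=-\tfrac12\tr X,\qquad Q_{M'}(A)+c\tr(B_z\bar B_zX)=0 .
\end{equation}
These are linear relations with constant coefficients between the entries of $(H_{w_iw_j})$ and $H'$.
Since $\Lop_mF=0$, they remain true if each entry, regarded as an operator, is replaced by its double commutator with $\Lop_m$.
By \eqref{eq-H} this replaces $H_{w_iw_j}$ by $4P_i\bar P_j\mathcal BF=-4P_i\bar P_j\Delta F$.
At $s'=1$ it replaces $H'_{\mu\nu}$ by $8(\partial_\mu\Delta)(\bar\partial_\nu\Delta)F$.
So, for each $s'$, we obtain homogeneous equations of order four with constant coefficients in $(a,b)$.

Let $\Sigma$ be the set of frequencies $(\xi,\eta)$ at which the symbols of these equations vanish for all $s'$.
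It is a closed $S'$-invariant cone, and it contains the spectrum of $F(\cdot,\vr,z)$.
Indeed, suppose that a symbol is non-zero at $(\xi_0,\eta_0)$ for some $s_0'$.
Convolve $F$ with a Schwartz function of $(a,b)$ whose spectrum is close to $(\xi_0,\eta_0)$.
The result is Hua-harmonic and vanishes for $s'$ near $s_0'$. By analyticity it vanishes everywhere.

The symbol of $-\Delta$ is
\[
\xi^T(\IM Z)\xi+(\eta-\RE Z\,\xi)^T(\IM Z)^{-1}(\eta-\RE Z\,\xi).
\]
Put $p=\xi-i\eta$. At $o$ this symbol equals $|p|^2$, its derivative $\partial_\mu$ equals $p^TB_\mu p/2i$, and the symbol of $P_j$ is $ip_j$.
Therefore, for $(\xi,\eta)\in\Sigma$, the relations \eqref{eq-two} hold for
\begin{equation}\label{eq-symbol}
H_{w_iw_j}=-2|p|^2p_i\bar p_j,\qquad H'_{\mu\nu}=(p^TB_\mu p)\,\overline{(p^TB_\nu p)} .
\end{equation}

Call $j\in M'$ \emph{good} if $\Sigma$ contains $(v,0)$ or $(0,v)$ for some real unit vector $v\in W_{kj}$.
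For such a frequency, \eqref{eq-symbol} gives $X=-2c^{-2}vv^T$ and $\alpha=c^{-2}$,
and the only non-zero entry of $A$ in the blocks of $M'$ is $A_{t_jt_j}=c_j^{-2}$.
We compute $Q_{M'}(A)$ by Proposition~\ref{prop-Q}. With $w_{ij}$ the component of $w_i$ in $W_{ij}$, the relations \eqref{eq-two} become
\begin{gather}
\one+2vv^T=\frac{c^2}{c_j^2}\Pi_j+2\sum_\mu\frac c{c_\mu}(B_\mu v)(B_\mu v)^*,\label{eq-onto}\\
c_j\big(2|t_j|^2+|w_j|^2\big)+\sum_{i\in M',\,i\succ j}c_i|w_{ij}|^2=\frac{2c_j^2}{c}\,|B_zv|^2 .\label{eq-into}
\end{gather}
The coefficient of $|t_j|^2$ in \eqref{eq-into} gives $c_j=c$.
For $i\in M'\setminus\{j\}$ let $W_{\{i,j\}}$ be $W_{ij}$ if $j\prec i$, $W_{ji}$ if $i\prec j$, and zero otherwise.
By (B2), $z\mapsto B_zv$ maps $W_{\{i,j\}}$ to $W_{ki}$, and no other coordinates contribute to $W_{ki}$.
This map is injective by \eqref{eq-into} and surjective by \eqref{eq-onto}. Thus
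\begin{equation}\label{eq-good}
c_j=c_k\quad\text{and}\quad\dim W_{\{i,j\}}=n_{ki}>0\qquad\text{if $j$ is good and } i\in M'\setminus\{j\}.
\end{equation}

Suppose that $\Sigma$ contains a point with $\xi\ne0$. Choose $j$ such that $\xi$ has a non-zero component in $W_{kj}$.
Dilating the block $j$ and normalizing, we find in the limit a point $(v,0)\in\Sigma$ with a unit vector $v\in W_{kj}$. So $j$ is good.
Let $i\in M'\setminus\{j\}$, and let $z\in W_{\{i,j\}}$ be real and non-zero.
The translations by multiples of $z$ carry $(v,0)$ to the points $(v,rB_zv)$, $r\in\R$.
Hence $(0,B_zv)\in\Sigma$, and $i$ is good as well.

Now \eqref{eq-good} holds for all $j\in M'$. So $M$ is totally ordered, and $n_{ki}=n_{ij}=n_{kj}$ for $j\prec i\prec k$.
Moreover, $c_l$ is constant on $M$. By \eqref{eq-det} the sum $\sum_{i\notin M}n_{il}$ is then independent of $l\in M$.
By \eqref{eq-monotone} each of its terms is a non-increasing function of $l$, so each is constant.
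This means that $k\in R$, contrary to our assumption.
Hence the spectrum of the bounded function $F(\cdot,\vr,z)$ lies in $\{\xi=0\}$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop-tube}
Every $F$ as above satisfies $H_{tt}=0$.
\end{proposition}
\begin{proof}
The functions $f$ which occur in \eqref{eq-Poisson} form a weak$^*$ closed $S_M$-invariant subspace of $L^\infty(V_M)$.
Let $\Xi_M$ be the set of $\omega\in V_M^*$ for which $e^{i\omega}$ belongs to this subspace.
It is closed and invariant under the linear part of $S_M$.
By Beurling's theorem \cite[\S7.8]{Ru} it contains the spectrum of each $f$.
Write $\tau=\omega(e_k)$, and let $\xi$ be the component of $\omega$ dual to $\RE w$.
Lemma~\ref{lem-eikonal}, applied to the Poisson integral of $e^{i\omega}$, shows that
\begin{equation}\label{eq-tau0}
\omega\in\Xi_M,\quad\tau=0\quad\Longrightarrow\quad\xi=0 .
\end{equation}

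We claim that $\omega\in\Omega_M^*$ if $\omega\in\Xi_M$ and $\tau>0$.
If not, we may move $\omega$ in its orbit so that $\omega(e)<0$. This preserves the sign of $\tau$.
Then $\omega(e_j)<0$ for some $j\prec k$. Let $\xi_j$ be the component of $\xi$ in $W_{kj}$.
An element $(0,0,b)\in N$ with $b\in W_{kj}$ replaces $\omega(e_j)$ by $\omega(e_j)+\xi_j^Tb+\frac12\tau|b|^2$, and $\xi_j$ by $\xi_j+\tau b$.
It preserves the positive number $|\xi_j|^2-2\tau\omega(e_j)$. So we can arrange that $\omega(e_j)=0$ and $\xi_j\ne0$.
Now dilate the block $k$ by $\eps$, the block $j$ by $1/\eps$, and the other blocks by $\eps^3$.
As $\eps\to0$, the component $\xi_j$ is unchanged and all other components of $\omega$ tend to zero.
This contradicts \eqref{eq-tau0} and proves the claim. By complex conjugation, $\omega\in-\Omega_M^*$ if $\tau<0$.

A bounded function with spectrum in $\Omega_M^*$ is the boundary value of a bounded holomorphic function,
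and the latter is given by \eqref{eq-Poisson}.
So the convolution of $F$ in $x$ with a Schwartz function whose spectrum lies in $\tau>0$ is holomorphic.
For $\tau<0$ it is antiholomorphic.
Hence the spectrum of $H_{tt}$ in the variable $x$ is contained in $\{0\}$, and $H_{tt}$ is independent of $x$.

Let $F_1$ be a limit point of the averages of the translates of $F$ over $|x|\le T$, as $T\to\infty$.
It is bounded, Hua-harmonic and independent of $x$, and it has the same $H_{tt}$ as $F$.
By Lemma~\ref{lem-eikonal} it is independent of $a$. So its boundary function factors through $V_{M'}$.
By \eqref{eq-Poisson}, $F_1$ factors through $D_{M'}$, and $H_{tt}=0$.
\end{proof}

\section{The classification}

Call $k,l\in\Theta$ \emph{linked} if $\dn k\cap\dn l\ne\emptyset$ and $k,l$ are not both in $R$. We allow $k=l$.
Call $(I,J,C)$ an \emph{admissible triple} if $I$, $J$, $C$ are disjoint lower sets, possibly empty, and $C\subseteq R$.
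A smooth function on $D$ is \emph{elementary} if it factors through $D_I\times D_J\times D_C$ for an admissible triple,
and is holomorphic on $D_I$, antiholomorphic on $D_J$ and Hua-harmonic on $D_C$.
The metric of $D_C$ is a multiple of the Bergman metric on each irreducible factor.
So, by \cite{JK}, the last condition says that the function is a Poisson--Szeg\H{o} integral in the third variable.

\begin{theorem}\label{thm-main}
Let $D$ be a bounded homogeneous domain with its Bergman metric.
For a bounded smooth function $F$ on $D$ the following are equivalent.
\begin{itemize}
\item[(i)] $F$ is Hua-harmonic.
\item[(ii)] $\partial_\mu\bar\partial_\nu F=0$ whenever $\mu$ and $\nu$ belong to linked blocks.
For every chain $C$ of $R$, the function $F$ satisfies the Hua system of $D_C$ in the blocks of $C$, the other blocks being fixed.
\item[(iii)] $F$ is a finite sum of elementary functions, which need not be bounded.
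\end{itemize}
The implications {\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(i)} hold without boundedness.
\end{theorem}

We first extend the results of the last two sections to all linked pairs.

\begin{proposition}\label{prop-linked}
Let $F$ be a bounded Hua-harmonic function on $D$ which factors through $D_M$.
If $k,l\in M$ are linked, then $H_{\mu\nu}=0$ for all $\mu$ in the block $k$ and $\nu$ in the block $l$.
\end{proposition}
\begin{proof}
We use induction on $|M|$ and, for fixed $M$, descending induction on the pair $(k,l)$.
Since $F$ may be replaced by its conjugate and its translates, the assertion is symmetric in $k$ and $l$, and it suffices to prove it at $o$.
Subscripts on $F$ denote derivatives in the holomorphic coordinates.
On the fibre through $o$ of a maximal block we have $b=\IM w$, and $nd_\vr$ carries the vectors $\partial_t,\partial_{w_j},\partial_\mu$ at $o$ to
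\begin{equation}\label{eq-frame}
\vr\,\partial_t,\qquad\vr^{1/2}(\partial_{w_j}+b_j\partial_t),\qquad
\partial_\mu+(B_\mu b)^T\partial_w+\tfrac12(b^TB_\mu b)\,\partial_t .
\end{equation}

\emph{Case 1: $k=l$ is maximal in $M$.}
By Lemma~\ref{lem-pluri} it suffices to show that $H_{t_kt_k}=0$.
If $q_k>0$, apply Proposition~\ref{prop-II} to $D_M$. If $q_k=0$ and $M=\dn k$, apply Proposition~\ref{prop-tube}.
Otherwise $M$ has a second maximal element $i$.
The operator $\Lop_{m_i}$ of the block $i$ commutes with $\vr_k^2\partial_{t_k}\bar\partial_{t_k}$,
so it annihilates the bounded function $H_{t_kt_k}$.
The boundary value of this function at $\vr_i=0$ is the corresponding entry for $F_0(\varphi,\cdot)$, which is zero by induction.
Lemma~\ref{lem-max} gives $H_{t_kt_k}=0$.

\emph{Case 2: $k\notin R$ is maximal in $M$, and $l\prec k$.}
We work on the fibre of the block $k$. By Case 1, $F_{t\bar\mu}$ and the vector $F_{w\bar\mu}$ are holomorphic there.
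By \eqref{eq-frame}, the vanishing of \eqref{eq-mixed} reads
\[
\sum\nolimits_\mu c_\mu^{-1}B_\mu\big(F_{w\bar\mu}+F_{t\bar\mu}\,b\big)=0 .
\]
Applying $\bar\partial_w$ gives $\sum_\mu c_\mu^{-1}F_{t\bar\mu}B_\mu=0$.
By \eqref{eq-trace}, $F_{t\bar\mu}=0$ for all $\mu$ in blocks below $k$.
Then $F_{w\bar\mu}$ is independent of $t$. It is $O(\vr^{-1/2})$, so it vanishes.

\emph{Case 3: $k\ne l$ are both maximal in $M$.}
By \eqref{eq-R} neither is regular. Choose $j\in\dn k\cap\dn l$, and work on the fibre of the block $l$.
Let $\mu$ belong to the block $k$. By Case 2 for the pair $(k,j)$, and by \eqref{eq-frame},
\[
F_{\mu\bar t_j}+(\Pi_jb)^TF_{\mu\bar w}+\tfrac12|\Pi_jb|^2F_{\mu\bar t}=0 .
\]
Apply $\bar\partial_t$. By Case 1 we obtain a polynomial identity in $\Pi_j\IM w$ whose coefficients are antiholomorphic on the fibre.
So the coefficients vanish, and in particular $F_{\mu\bar t\bar t}=0$.
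Thus $F_{\mu\bar t}$ is independent of $t$ and $O(1/\vr)$, hence zero.
Then $F_{\mu\bar w}$ is independent of $t$ and $O(\vr^{-1/2})$, hence zero.

\emph{Case 4: some maximal element $i$ of $M$, with $i\notin R\cup\{k,l\}$, lies above $k$ or $l$.}
We work on the fibre of the block $i$.
By induction the assertion holds for $(i,i)$, for $(i,l)$ if $k\prec i$, and for $(k,i)$ if $l\prec i$.
So the fibre components of the last vector in \eqref{eq-frame} do not contribute, and $H_{\mu\nu}=4F_{\mu\bar\nu}$.
This function is bounded and pluriharmonic on the fibre, so it is annihilated by $\Lop_{m_i}$.
Its boundary value is zero by induction on $|M|$. Lemma~\ref{lem-max} gives $H_{\mu\nu}=0$.

These cases are exhaustive. To see this, assume $k\notin R$.
If $k$ is not maximal, a maximal element above $k$ leads to Case 2 or Case 4.
If $k$ is maximal and $l\preceq k$, we are in Case 1 or Case 2.
If $k$ is maximal and $l\not\preceq k$, then $l\notin R$ by \eqref{eq-R}, and we are in Case 3 or Case 4.
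\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(i)$\Rightarrow$(ii).
The differential of $s\in S$ is block triangular, and a linked pair remains linked if its members are increased.
So Proposition~\ref{prop-linked}, with $M=\Theta$, is equivalent to the first condition in (ii).
In particular, $X=0$ for every block outside $R$, and Proposition~\ref{prop-Q} gives $Q_R(A)=0$.
Hence $Q_C(A)=0$ for each chain $C$.
The entries of $H$ in the blocks of $C$ differ from those computed on $D_C$, with the other blocks fixed,
only by derivatives $\partial_\mu\bar\partial_\nu F$ for linked blocks. This gives the second condition.

(ii)$\Rightarrow$(iii).
Let $F$ satisfy (ii) and factor through $D_M$, and let $k\notin R$ be maximal in $M$.
Then $F$ is pluriharmonic on the convex fibres of the block $k$. So there is a unique decomposition $F=F^0+F^++F^-$ such that
$F^0$ is constant on the fibres, $F^+$ is holomorphic and $F^-$ is antiholomorphic on them, and $F^\pm=0$ at $\zeta_k=(i,0)$.
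The three parts again satisfy (ii). This is clear for the equations which differentiate in the block $k$,
and it follows from uniqueness for the others.
For $F^\pm$ we mark $k$ with the sign $\pm$. For $F^0$ we remove $k$ from $M$.
We repeat this with each part, as long as it has an unmarked maximal element outside $R$.
Later steps preserve the properties recorded by earlier marks.

Consider a non-zero term $F$ at the end of this process. Let $k$ be marked $+$, and let $\nu$ belong to another block which is linked to $k$.
Then $\bar\partial_\nu F$ is constant in $\zeta_k$ and vanishes at $\zeta_k=(i,0)$.
So $F$ is holomorphic in all blocks linked to $k$. The analogous statement holds for the mark $-$.
Let $I$ and $J$ be the unions of the sets $\dn k$ over the elements marked $+$ and $-$.
They are disjoint, for otherwise $F$ would be constant in a marked block, hence zero.
The unmarked maximal elements $l$ of $M$ are regular. By \eqref{eq-R}, the union $C$ of the sets $\dn l$ does not meet $I\cup J$.
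Finally, $F$ is Hua-harmonic on $D_C$ by (ii) and the remark following \eqref{eq-QM}. So $F$ is elementary.

(iii)$\Rightarrow$(i).
Let $F$ be elementary and $M=I\cup J\cup C$. The matrix $A$ is supported in the blocks of $M$, and
$Q_M(A)=Q_I(A)+Q_J(A)+Q_C(A)=0$. We adjoin the remaining blocks $k$ one at a time.
By Proposition~\ref{prop-Q} it suffices to show, with $B=B^k$, that
\begin{equation}\label{eq-lift}
\sum\nolimits_{\mu,\nu}A_{\mu\nu}B_\mu\bar B_\nu=0 .
\end{equation}
Regard $D_M$ as the product of $D_I$, $D_J$ and the irreducible factors of $D_C$.

Suppose that $\mu$ and $\nu$ belong to different factors. Put $Y=(Z_k-i)(Z_k+i)^{-1}$ on $D_M$, in the coordinates $z=(\zeta-o)/2i$.
By \eqref{eq-det}, $-\log\det(\one-Y\bar Y)$ is a pluriharmonic function plus a sum of functions of the single factors.
So its Taylor coefficient of $|z_\mu z_\nu|^2$ is zero. In terms of Hilbert--Schmidt norms, this coefficient is
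$\|\partial_\mu\partial_\nu Y(o)\|^2+2\|B_\mu\bar B_\nu\|^2$. Hence $B_\mu\bar B_\nu=0$.

The entries of $A$ within $I$, and those within $J$, are zero.
It remains to consider the part $T$ of the sum \eqref{eq-lift} which belongs to an irreducible factor $D_{\dn l}$ of $D_C$.
The space $V_{\dn l}$ is a Euclidean Jordan algebra with unit $e$ and determinant $\prod_{j\preceq l}\vr_j$; see \cite{FK}.
Since $l$ is regular, \eqref{eq-det} shows that the determinant of $B_y$ on $\bigoplus_{j\preceq l}W_{kj}$ is $(\det y)^{n_{kl}}$.
So the eigenvalues of the real symmetric matrix $B_y$ on this space are eigenvalues of $y$.
Hence $B$ maps idempotents to projections, and orthogonal idempotents to mutually orthogonal projections.
By the spectral theorem, $B$ is a Jordan homomorphism.
The curvature of $D_{\dn l}$ is a multiple of the Jordan triple product, so the Hua system reads
$\sum A_{\mu\nu}\{\partial_\mu,\partial_\nu,z\}=0$ for all $z$. Applying $B$ gives $TB_z+B_zT^T=0$.
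Multiply by $\bar B_\mu$ and take the trace. The two terms are equal by transposition, so $\tr(TB_\nu\bar B_\mu)=0$ for all $\mu,\nu$ in this factor.
Therefore $\tr(TT^*)=0$, and $T=0$.
\end{proof}

\begin{corollary}\label{cor-pluri}
All bounded Hua-harmonic functions on $D$ are pluriharmonic if and only if $\Theta$ has a least element and $|R|\le1$.
\end{corollary}
\begin{proof}
If $\Theta$ has a least element, then at most one member of an admissible triple is non-empty.
If also $|R|\le1$, then every elementary function is pluriharmonic.
If $k\ne l$ are minimal, then $e^{it_k}\overline{e^{it_l}}$ is bounded and elementary, but not pluriharmonic.
If $R$ has a chain $C$ with $|C|\ge2$, take the Poisson--Szeg\H{o} integral on $D_C$ of a character $e^{i\omega}$ with $\omega\notin\pm\Omega_C^*$.
\end{proof}

For example, the condition fails for
\[
\Big\{\IM t>|u|^2+\frac{(\IM w_1)^2}{\IM z_1}+\frac{(\IM w_2)^2}{\IM z_2},\quad\IM z_1>0,\quad\IM z_2>0\Big\}\subset\C^6,
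\]
although this domain is irreducible and not of tube type.

\begin{corollary}\label{cor-tube}
Let $D=V+i\Omega$ be a homogeneous tube domain.
A function $f\in L^\infty(V)$ is the boundary value of a bounded Hua-harmonic function if and only if its spectrum is contained in
\[
\Xi=\bigcup_{(I,J,C)\text{ admissible}}\big(\Omega_I^*-\Omega_J^*+V_C^*\big).
\]
The open orbit through $\sum_k\eps_ke_k^*$, where $\eps_k=\pm1$, lies in $\Xi$ if and only if $\eps$ is constant on $\dn k$ for every $k\notin R$.
\end{corollary}
\begin{proof}
Let $\mathcal X$ be the weak$^*$ closed space of boundary values.
If the spectrum of $f$ lies in one of the cones, then $f$ is a function on $V_I\times V_J\times V_C$.
Extend it holomorphically in the first variable, antiholomorphically in the second, and by the Poisson--Szeg\H{o} integral in the third.
The extension is bounded and elementary, so $f\in\mathcal X$.

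Let $e^{i\omega}\in\mathcal X$, with Poisson integral $F$. Suppose that $F$ factors through $D_M$ and that $k\notin R$ is maximal in $M$.
Then $F$ is bounded and pluriharmonic on the fibres, with frequency $\tau=\omega(e_k)$ in $\RE t$.
If $\tau=0$, it is constant on the fibres by Liouville's theorem, and we remove $k$ from $M$.
If $\tau>0$, then $F=\partial_tF/i\tau$ is holomorphic in all blocks linked to $k$. If $\tau<0$, it is antiholomorphic in them.
As in the proof of the theorem, it follows that $F$ is elementary, for a triple which depends only on the signs of the numbers $\omega(e_k)$.
Since $F$ is bounded, $\omega$ lies in the cone of this triple.
By Beurling's theorem, the spectrum of every $f\in\mathcal X$ lies in $\Xi$.
We have also shown that the points of $\Xi$ with prescribed signs of the $\omega(e_k)$, zero included, lie in a single cone.

Conversely, let $f$ have spectrum in $\Xi$. By approximation we may assume that the spectrum is compact. Fix $k$.
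Let $f_\delta$ be obtained from $f$ by the multiplier $\psi(\omega(e_k)/\delta)$, where $\psi$ is a test function equal to $1$ near zero.
Then $f-f_\delta$ is a sum of two bounded functions with spectra in $\pm\omega(e_k)>0$.
As $\delta\to0$, the $f_\delta$ have a weak$^*$ limit point with spectrum in $\omega(e_k)=0$.
Doing this for each $k$, we find that $f$ lies in the weak$^*$ closed span of functions with spectrum in a single cone. So $f\in\mathcal X$.

The last assertion follows from \eqref{eq-R}. One takes for $I$ and $J$ the unions of the sets $\dn k$, $k\notin R$, with $\eps_k=1$ and $\eps_k=-1$.
\end{proof}

\begin{remark}\label{rem-growth}
Theorem~\ref{thm-main} also holds for functions of class $H^p$, $1\le p<\infty$, that is, with uniformly bounded $L^p$ norms
on the orbits of the translation group of the Siegel domain.
Indeed, left convolution with a test function on this group makes such a function bounded, and (ii) passes to limits.
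The theorem fails for functions of moderate growth.
On a tube domain, \eqref{eq-ind1} and \eqref{eq-ind2} are solved by $\gamma_k=1$ for all $k$.
By Proposition~\ref{prop-Q}, $K(\zeta,\zeta)^{-1/2}$ is therefore Hua-harmonic. It violates (ii) unless $R=\Theta$.
\end{remark}

\appendix
\section{The curvature tensor}\label{app}

Let $k$ be maximal in $M$. We compute $\Phi_M$ from $\Phi_{M'}$.
In this appendix $z$ denotes normal coordinates on $D_{M'}$ with linear part $(\zeta-o)/2i$.
Modulo pluriharmonic functions and terms of order five, the potential of $D_{M'}$ is then $\sum_\mu c_\mu|z_\mu|^2+\Phi_{M'}$.
Write
\[
Y=(Z-i)(Z+i)^{-1}=B_z+Y_2(z)+O(|z|^3),
\]
where $Y_2$ is holomorphic and quadratic.

\begin{lemma}
We have
\begin{equation}\label{eq-Phi}
\begin{aligned}
\Phi_M=\Phi_{M'}&+c\Big(\tfrac12\big(|t|^2+|w|^2\big)^2+|B_z\bar w|^2+\RE\big(\bar w^T(tB_z-Y_2(z))\bar w\big)\Big)\\
&-\sum\nolimits_\mu\frac{c^2}{4c_\mu}\,\big|w^T\bar B_\mu w\big|^2 .
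\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Let $\widetilde Z$ be the symmetric matrix with first row $(t,w^T/\sqrt2)$ and lower right block $Z$.
Then $\vr=\det\IM\widetilde Z/\det\IM Z$.
Put $\widetilde Y=(\widetilde Z-i)(\widetilde Z+i)^{-1}$, and use its first row to define new fibre coordinates, again called $(t,w)$.
Their linear part is $(\zeta_k-o_k)/2i$.
Comparing the lower right blocks in $\widetilde Z+i=2i(\one-\widetilde Y)^{-1}$, we find
\[
\widetilde Y=\begin{pmatrix}t&w^T/\sqrt2\\ w/\sqrt2&Y-\dfrac{ww^T}{2(1-t)}\end{pmatrix}.
\]
Modulo pluriharmonic functions, $-\log\vr$ equals
$-\log\det(\one-\widetilde Y\widetilde Y^*)+\log\det(\one-YY^*)$. Up to terms of order five,
\begin{align*}
\tr\widetilde Y\widetilde Y^*-\tr YY^*&=|t|^2+|w|^2-\RE\frac{w^T\bar Yw}{1-t}+\tfrac14|w|^4,\\
\tfrac12\tr(\widetilde Y\widetilde Y^*)^2-\tfrac12\tr(YY^*)^2
&=\tfrac12|t|^4+|t|^2|w|^2+\tfrac14|w|^4+|B_z\bar w|^2+\RE(t\,\bar w^TB_z\bar w).
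\end{align*}
The terms of bidegree $(2,2)$ give the first line of \eqref{eq-Phi}.
The only cubic term of the potential of $D_M$ is $-c\RE(w^T\bar B_zw)$. It is removed by the substitution
\[
z_\mu\mapsto z_\mu+\frac{c}{2c_\mu}\,w^T\bar B_\mu w ,
\]
which produces the second line of \eqref{eq-Phi}.
The terms of bidegree $(3,1)$ and $(1,3)$ are removed by a cubic substitution, which does not affect those of bidegree $(2,2)$.
\end{proof}

\end{document}
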